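# Rearranging a δ-potential on a hyperplane: a proof by finitely many reflections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behrndt, Lotoreichik and Schlosser proved that symmetric decreasing rearrangement of the strength of a δ-potential on a hyperplane does not raise the bottom of the spectrum. We give a short elementary proof. Finitely many reflections, each preserving the Dirichlet integral exactly, make the trace of a trial function almost radially decreasing, and this suffices. The proof uses no ground state and no compactness argument, and it quotes no rearrangement or isoperimetric inequality.

## 1. The theorem

Let $d\ge2$ and $n=d-1$, and write points of $\mathbb R^d$ as $(x,t)\in\mathbb R^n\times\mathbb R$. Let $\alpha\in L^p(\mathbb R^n)+L^\infty(\mathbb R^n)$ be real, where $1<p<\infty$ if $d=2$ and $d-1\le p<\infty$ if $d\ge3$. The operator $-\Delta-\alpha(x)\delta(t)$ in $L^2(\mathbb R^d)$ is defined by the form

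$$
\mathfrak a_\alpha[u]=\int_{\mathbb R^d}|\nabla u|^2\,dx\,dt-\int_{\mathbb R^n}\alpha(x)\,|u(x,0)|^2\,dx,\qquad u\in H^1(\mathbb R^d).
$$

Let $\mathcal L$ be the set of nonnegative, compactly supported Lipschitz functions on $\mathbb R^d$. The bottom of the spectrum is

$$
\lambda_1(\alpha)=\inf\{\mathfrak a_\alpha[u]: u\in\mathcal L,\ \|u\|_2=1\}. \tag{1}
$$

For $A\subset\mathbb R^n$ of finite measure $|A|$, let $A^*$ be the open ball centred at $0$ with $|A^*|=|A|$. If $V\ge0$ and $|\{V>s\}|<\infty$ for all $s>0$, the symmetric decreasing rearrangement of $V$ is

$$
V^*=\int_0^\infty \mathbf 1_{\{V>s\}^*}\,ds .
$$

**Theorem.** *Let $\alpha_0\in\mathbb R$ and $V=(\alpha-\alpha_0)_+$. Suppose that $|\{V>s\}|<\infty$ for every $s>0$. Then*

$$
\lambda_1(\alpha_0+V^*)\le\lambda_1(\alpha).
$$

This is the main result of Behrndt, Lotoreichik and Schlosser [4, Theorem 3.7]. They assume that the larger sets $\{|\alpha-\alpha_0|>s\}$ have finite measure, so all their cases are covered.

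The appendix checks the routine facts behind the statement: the form is closed and semibounded, formula (1) holds, and $\alpha_0+V^*\in L^p+L^\infty$.

## 2. Previous proofs and what is new

I know of two earlier proofs, both in [4].

**The Birman–Schwinger proof** determines the essential spectrum and obtains a nonnegative ground state. It then reduces the problem to the operator $2(-\Delta-\lambda)^{1/2}-\alpha$ on $\mathbb R^n$ and studies its spectrum as a function of $\lambda$. It ends by quoting the Hardy–Littlewood inequality and the rearrangement inequality for relativistic kinetic energy [7, §7.17].

**The Steiner symmetrization proof** [4, Remark 3.11], which was communicated to those authors, is the simpler of the two. It rearranges every slice $u(\cdot,t)$ of the ground state. It then quotes Hardy–Littlewood and the Pólya–Szegő inequality for Steiner symmetrization [2, Theorem 6.19]. The ground state could be replaced by a trial function, so the real difficulty lies in the quoted Pólya–Szegő inequality.

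An elementary route to that inequality is polarization, developed by Baernstein–Taylor [3] and Brock–Solynin [5] and streamlined by Van Schaftingen [8]. It starts from the fact that one polarization preserves the Dirichlet integral. One then proves compactness of iterated polarizations, shows that a suitable sequence converges to the symmetrized function, and passes to the weak limit in $H^1$. For the present application one must also identify the trace of the symmetrized function.

**What is new here is the proof, which never symmetrizes the trial function.** We order only its trace, and only up to an error $\varepsilon$. This takes finitely many polarizations, so the kinetic energy is unchanged. The approximate ordering then gives the bound on the potential energy directly from the definition of $V^*$. Of the route just described, only the first fact remains. The only limit in Section 3 is $\varepsilon\to0$ in an inequality between numbers.

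The tools have earlier sources. Lemma 1 is classical [2, 5]. Lemma 2 is a deterministic variant of an estimate of Burchard and Fortier for random polarizations [6, Lemmas 4.1 and 4.2], which uses the same moment and the same small-ball bound. They estimate the distance from $f$ to $f^*$, using the modulus of continuity of $f^*$. Our stopping rule compares two values of $f$ and does not involve $f^*$. Inequality (4) below is an approximate form of the bathtub principle [7, Theorem 1.14]. All three are proved here in full.

## 3. The proof

Let $H\subset\mathbb R^n$ be a closed half-space and let $\sigma$ be the reflection in $\partial H$. The *polarization* of $u\in\mathcal L$ moves the larger of two mirror values into $H$:

$$
\begin{aligned}
u^H(x,t)&=\max\{u(x,t),u(\sigma x,t)\},\\
u^H(\sigma x,t)&=\min\{u(x,t),u(\sigma x,t)\},
\end{aligned}
\qquad x\in H,\ t\in\mathbb R .
$$

Write $g_u(x)=u(x,0)^2$. This function is Lipschitz and has compact support. Since $u\ge0$, polarizing $u$ changes $g_u$ by the same max–min rule.

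**Lemma 1.** *Let $v$ be obtained from $u\in\mathcal L$ by finitely many polarizations. Then:*

1. *$v\in\mathcal L$, and every Lipschitz constant of $g_u$ is one of $g_v$;*
2. *$\|v\|_2=\|u\|_2$ and $\|\nabla v\|_2=\|\nabla u\|_2$;*
3. *$g_u=g_v\circ T$ for a measure-preserving bijection $T$ of $\mathbb R^n$.*

*Proof.* It suffices to treat $v=u^H$.

*Part 1.* The maximum and minimum of two $L$-Lipschitz functions are $L$-Lipschitz. So is a function that is $L$-Lipschitz on both closed sides of a hyperplane, as one sees by cutting a segment where it crosses. Apply this to $v$ and to $g_v$. The support remains bounded.

*Part 2.* Put $\tilde u(x,t)=u(\sigma x,t)$, and define $\tilde v$ likewise. On $H\times\mathbb R$,

$$
v+\tilde v=u+\tilde u,\qquad v-\tilde v=|u-\tilde u| .
$$

A real Lipschitz function $w$ satisfies $|\nabla|w||=|\nabla w|$ almost everywhere. The parallelogram law therefore gives, almost everywhere on $H\times\mathbb R$,

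$$
v^2+\tilde v^2=u^2+\tilde u^2,\qquad |\nabla v|^2+|\nabla\tilde v|^2=|\nabla u|^2+|\nabla\tilde u|^2 .
$$

Integrate over $H\times\mathbb R$.

*Part 3.* Take $T=\sigma$ on the open, $\sigma$-invariant set $\{g_v\ne g_u\}$, and take $T$ to be the identity elsewhere. ∎

**Lemma 2.** *Let $u\in\mathcal L$ and $\varepsilon>0$. Finitely many polarizations turn $u$ into a function $v$ such that*

$$
g_v(b)\le g_v(a)+\varepsilon\qquad\text{whenever } |a|\le|b| . \tag{2}
$$

*Proof.* Let $L>0$ be a Lipschitz constant of $g_u$, and put $r=\varepsilon/(6L)$. Start with $v=u$. We show that, as long as (2) fails, one more polarization lowers the finite, nonnegative quantity

$$
M(v)=\int_{\mathbb R^n}|x|\,g_v(x)\,dx
$$

by at least a fixed positive amount. The process must then stop.

Write $h=g_v$, which is $L$-Lipschitz by Lemma 1. Suppose that $|a|\le|b|$ and $h(b)>h(a)+6Lr$. Then $b\neq0$. After moving $b$ radially outwards by $3r$, we have

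$$
|b|\ge|a|+3r,\qquad h(b)\ge h(a)+3Lr .
$$

Take $H=\{x:|x-a|\le|x-b|\}$, so that $\sigma a=b$. For $x\in H$, polarization adds $(h(\sigma x)-h(x))_+$ to the value of $h$ at $x$ and subtracts the same amount at $\sigma x$. Hence

$$
M(v)-M(v^H)=\int_H\big(|\sigma x|-|x|\big)\,\big(h(\sigma x)-h(x)\big)_+\,dx . \tag{3}
$$

Since $0\in H$, we have $|\sigma x|\ge|x|$ on $H$, so the integrand is nonnegative. The ball $B_r(a)$ lies in $H$, because $|a-b|\ge3r$. For $x\in B_r(a)$ we have $\sigma x\in B_r(b)$, and so

$$
|\sigma x|-|x|\ge r,\qquad h(\sigma x)-h(x)\ge Lr .
$$

Thus (3) is at least $Lr^2|B_r(0)|$, which is the same positive number at every step. ∎

**Proof of the Theorem.** Fix $u\in\mathcal L$ with $\|u\|_2=1$. Let $\varepsilon>0$, and take $v$ from Lemma 2 and $T$ from Lemma 1.

Let $A\subset\mathbb R^n$ have finite measure, and put $E=T(A)$. The sets $E\setminus A^*$ and $A^*\setminus E$ have the same measure, which is at most $|A|$. The first lies outside the centred ball $A^*$ and the second lies inside it. By (2), each value of $g_v$ on the first set exceeds each value on the second by at most $\varepsilon$. Therefore

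$$
\int_A g_u=\int_E g_v\le\int_{A^*}g_v+\varepsilon|A| . \tag{4}
$$

Let $K=\operatorname{supp}g_u$. Apply (4) to $A_s=K\cap\{V>s\}$, note that $A_s^*\subset\{V>s\}^*$, and integrate over $s>0$. Tonelli's theorem gives

$$
\int Vg_u\le\int V^*g_v+\varepsilon\int_K V .
$$

By Lemma 1, $\|v\|_2=1$, $\|\nabla v\|_2=\|\nabla u\|_2$ and $\int g_v=\int g_u$. Since $\alpha\le\alpha_0+V$, we obtain

$$
\begin{aligned}
\lambda_1(\alpha_0+V^*)
&\le\|\nabla v\|_2^2-\alpha_0\int g_v-\int V^*g_v\\
&\le\|\nabla u\|_2^2-\int(\alpha_0+V)\,g_u+\varepsilon\int_KV\\
&\le\mathfrak a_\alpha[u]+\varepsilon\int_KV .
\end{aligned}
$$

The integral $\int_KV$ is finite and does not depend on $\varepsilon$. Let $\varepsilon\to0$, and take the infimum over $u$ in (1). ∎

**Remarks.** Taking $\alpha_0=0$ and $\alpha=\beta\mathbf 1_\omega$, with $\beta\ge0$ and $|\omega|<\infty$, gives $\lambda_1(\beta\mathbf 1_{\omega^*})\le\lambda_1(\beta\mathbf 1_\omega)$, which is [4, Corollary 3.8]. The version for the Robin Laplacian on $\{t>0\}$ in [4, Remark 3.10] has the same proof: in part 2 of Lemma 1, integrate over $H\times(0,\infty)$.

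## Appendix. The operators and formula (1)

These facts are needed to define the two sides of the inequality, whichever proof is used.

The Sobolev trace theorem [1, Theorem 4.12] states that $u\mapsto u(\cdot,0)$ is bounded from $H^1(\mathbb R^d)$ to $L^q(\mathbb R^{d-1})$. Here $2\le q<\infty$ if $d=2$, and $2\le q\le 2(d-1)/(d-2)$ if $d\ge3$. Our assumptions on $p$ put $q=2p/(p-1)$ in this range.

Given $\eta>0$, truncate the $L^p$ part of $\alpha$ to write $\alpha=\beta+\gamma$ with $\|\beta\|_p\le\eta$ and $\gamma\in L^\infty$. Use Hölder's inequality and the trace theorem for $\beta$, and the fundamental theorem of calculus in $t$ for $\gamma$. This gives

$$
\int|\alpha|\,|u(\cdot,0)|^2\le C\eta\,\|u\|_{H^1}^2+2\|\gamma\|_\infty\|u\|_2\|\nabla u\|_2 ,
$$

with $C$ depending only on $d$ and $p$. Taking $\eta$ small shows that, for large $c$, the form $\mathfrak a_\alpha[u]+c\|u\|_2^2$ is equivalent to $\|u\|_{H^1}^2$. So $\mathfrak a_\alpha$ is closed and semibounded, and $C_c^\infty(\mathbb R^d)$ is a form core.

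By the variational principle, $\lambda_1(\alpha)$ is the infimum of the Rayleigh quotient over $H^1$, or equally over $C_c^\infty$. For $\varphi\in C_c^\infty$ we have $|\varphi|\in\mathcal L\subset H^1$ and $|\nabla|\varphi||\le|\nabla\varphi|$ almost everywhere. This proves (1).

Finally, $(V-c)_+\in L^p$ for large $c$. The definition of $V^*$ gives $\{V^*>s\}\subset\{V>s\}^*$ for every $s>0$, so $\|(V^*-c)_+\|_p\le\|(V-c)_+\|_p$. Hence $\alpha_0+V^*\in L^p+L^\infty$, and the preceding discussion applies to it too.
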